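\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmAlfa}{Theorem}
\renewcommand{\thethmAlfa}{\Alph{thmAlfa}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathbb M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\vp}{\varepsilon}
\newcommand{\nb}{\bar n}
\newcommand{\mb}{\bar m}
\newcommand{\ib}{\bar\imath}
\newcommand{\jb}{\bar\jmath}
\newcommand{\HIC}{\mathrm{HIC}_\infty}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Coarse rigidity of asymptotic-$c_0$ spaces beyond reflexivity}
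\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Banach space $X$ put $R(X)=X^{**}/X$. We prove that, for every $r\ge1$, the spaces $X$ for which $R^r(X)=\{0\}$ and $X,R(X),\dots,R^{r-1}(X)$ are asymptotic-$c_0$ form a coarsely rigid class. The case $r=1$ is the theorem of Baudier, Lancien, Motakis and Schlumprecht. These classes increase strictly with $r$, and each is characterized by a metric inequality on the Hamming graphs. Their union consists exactly of the spaces with the interlaced concentration property. Rigidity fails if any one of the defining conditions is omitted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A class of Banach spaces is \emph{coarsely rigid} if it contains every Banach space that coarsely embeds into one of its members. Few linear properties define such a class. Indeed, $\ell_1$ coarsely embeds into $\ell_2$, and by Aharoni's theorem \cite{Ah} every separable space embeds into $c_0$. The rigidity theorems of Mendel and Naor for cotype \cite{MN} and of Kalton for reflexivity \cite{Ka} accordingly need a side condition which excludes $\ell_1$ in some form. Building on \cite{KR,BLS}, Baudier, Lancien, Motakis and Schlumprecht \cite{BLMS} found a class which needs no side condition, that of the reflexive asymptotic-$c_0$ spaces. They characterized it by a concentration inequality for Lipschitz maps on the Hamming graphs $\HH_k$. The monograph \cite{BL} describes the place of this result in the Kalton program.

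Reflexivity cannot just be removed from their theorem, since $c_0$ is asymptotic-$c_0$. Outside the reflexive case one works with a weaker inequality, which goes back to Lancien and Raja \cite{LR}. A space $X$ has the \emph{interlaced concentration property} $\HIC$ if there is a constant $C$ such that, for all $k$ and all Lipschitz $f:\HH_k\to X$, some infinite $\M\subset\N$ satisfies
\[
\|f(\mb)-f(\nb)\|\le C\Lip(f)\quad\text{whenever } m_1<n_1<\dots<m_k<n_k\text{ lie in }\M .
\]
Quasi-reflexive asymptotic-$c_0$ spaces have this property \cite[Section 5]{BLMS}. Braga \cite{Br} used related inequalities to obtain information on the even duals of an embedded space. Fovelle \cite{Fo} proved that a space with $\HIC$ is asymptotic-$c_0$, showed that the converse fails even for separable duals, and left open whether $\HIC$ forces quasi-reflexivity.

We show that the relevant notion is the degree of non-reflexivity of Davis, Johnson and Lindenstrauss \cite{DJL}. Put $R(X)=X^{**}/X$, $R^0(X)=X$ and $R^{j+1}(X)=R(R^j(X))$. For $r\ge1$ let
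\[
\cA_r=\big\{X:\ R^r(X)=\{0\},\text{ and }R^j(X)\text{ is asymptotic-$c_0$ for }0\le j<r\big\}.
\]
Finite dimensional spaces count as asymptotic-$c_0$. Thus $\cA_1$ is the class of \cite{BLMS}, and every quasi-reflexive asymptotic-$c_0$ space lies in $\cA_2$. No separability is assumed.

\begin{thmAlfa}\label{A}
Let $r\ge1$ and $Y\in\cA_r$. If a Banach space $X$ coarsely embeds into $Y$, or if $B_X$ uniformly embeds into $Y$, then $X\in\cA_r$.
\end{thmAlfa}

Behind this is a metric description of $\cA_r$. An \emph{$r$-cube} $Q$ in $\HH_k$ is obtained by making one of two choices in each of $r$ successive intervals of $\N$. Its vertices are indexed by $\{0,1\}^r$, and $Q_{\rm even}$ and $Q_{\rm odd}$ denote the two parity classes (see subsection \ref{ss:cubes}).

\begin{thmAlfa}\label{B}
A Banach space $X$ belongs to $\cA_r$ if and only if there is a constant $C$ with the following property. For all $k$ and all Lipschitz $f:\HH_k\to X$ there is an infinite $\M\subset\N$ such that every $r$-cube $Q$ in $[\M]^k$ satisfies
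\begin{equation}\label{e:cube}
\diam f(Q)\le C\big(\Lip(f)+\diam f(Q_{\rm even})+\diam f(Q_{\rm odd})\big).
\end{equation}
\end{thmAlfa}

A $1$-cube is an arbitrary pair of points, so for $r=1$ these are Theorems A and B of \cite{BLMS}. Letting $r$ vary, we obtain a linear characterization of interlaced concentration.

\begin{thmAlfa}\label{C}
A Banach space has $\HIC$ if and only if it belongs to $\cA_r$ for some $r$.
\end{thmAlfa}

The last theorem shows that the classes are distinct and that their definition cannot be shortened.

\begin{thmAlfa}\label{D}\leavevmode
\begin{enumerate}
\item[(a)] $\cA_r\subsetneq\cA_{r+1}$ for every $r$, and $\cA_2$ contains a space which is not quasi-reflexive.
\item[(b)] For every $j\ge1$ there is a space $Y$ which coarsely contains $\ell_2$, although $R^i(Y)$ is asymptotic-$c_0$ for all $i<j$ and $R^j(Y)$ is reflexive.
\item[(c)] There is a space $Y$ such that $R^j(Y)$ is asymptotic-$c_0$ for every $j\ge0$, and which coarsely contains a Banach space that is not asymptotic-$c_0$.
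\end{enumerate}
\end{thmAlfa}

Part (a) and Theorem \ref{C} answer Fovelle's question in the negative. By (b), the condition on $R^j(X)$ cannot be omitted from the definition of $\cA_r$ for any $1\le j<r$. For $j=0$ this is shown by $\ell_1$ and $\ell_2$. By (c), neither can one omit the requirement that the quotients eventually vanish.

The inequalities are proved by induction on $r$. The inductive step is Lemma \ref{l:key}, which bounds a Lipschitz map into $X$ by the images in $R(X)$ of its partial weak$^*$ limits. For the converse, a space outside $\cA_r$ carries Lipschitz maps with large $r$-fold differences. We turn these into cubes whose two parity classes collapse to two distant points, a configuration that survives a coarse embedding. This is done in Section \ref{s:proofs}. The examples are constructed in Section \ref{s:ex}.

\section{Preliminaries}

All Banach spaces are real, and $q:X^{**}\to R(X)$ is the quotient map.

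\subsection{Hamming graphs and cubes}\label{ss:cubes}
For an ordered set $S$, let $[S]^k$ be the set of its $k$-element subsets, listed in increasing order. We write $A<B$ if $\max A<\min B$. The Hamming graph $\HH_k$ is $[\N]^k$ with the distance $|\{i:m_i\ne n_i\}|$. This is a graph metric of diameter $k$, so Lipschitz constants can be computed by changing one coordinate at a time. For infinite $\M\subset\N$ we identify $[\M]^k$ with $\HH_k$ by relabeling.

An \emph{$r$-cube} in $[S]^k$ is a family $Q=(A^\sigma)_{\sigma\in\{0,1\}^r}$ of elements of $[S]^k$ of the form
\[
A^\sigma=A_1^{\sigma_1}\cup\dots\cup A_r^{\sigma_r},\qquad |A_p^0|=|A_p^1|\ge1,\qquad A_1^0\cup A_1^1<\dots<A_r^0\cup A_r^1 .
\]
The sets $A_p^0$ and $A_p^1$ may overlap. We split $Q$ into $Q_{\rm even}$ and $Q_{\rm odd}$ according to the parity of $|\sigma|=\sum_p\sigma_p$. The cube is \emph{separated} if all the $A_p^0,A_p^1$ have the same size and $A_p^0<A_p^1$ for each $p$.

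\subsection{Iterated limits}
Fix a free ultrafilter $\cU$ on $\N$. For a bounded real function $\varphi$ on $[\N]^k$ we write $\lim\varphi=\lim_{n_1,\cU}\cdots\lim_{n_k,\cU}\varphi(\nb)$. Inserting dummy variables does not change this limit.

Suppose that finitely many such limits satisfy strict inequalities of the form $\lim\varphi<c$ or $\lim\varphi>c$. Then the same inequalities hold at $\nb$, provided each $n_i$ is taken in a suitable member of $\cU$ depending on $n_1,\dots,n_{i-1}$. Choosing integers one at a time, we obtain an infinite $\M$ such that they hold for all tuples from $\M$. We call this the \emph{selection principle}.

Let $f:\HH_k\to X$ be Lipschitz. For $0\le i\le k$ put
\[
f_i(n_1,\dots,n_i)=w^*\text{-}\lim_{n_{i+1},\cU}\cdots\ w^*\text{-}\lim_{n_k,\cU}f(\nb)\in X^{**}.
\]
By weak$^*$ lower semicontinuity of the norm,
\begin{equation}\label{e:partial}
\Lip(f_i)\le\Lip(f),\qquad \|f_i(n_1,\dots,n_i)-f_{i-1}(n_1,\dots,n_{i-1})\|\le\Lip(f).
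\end{equation}
For a formal finite linear combination $\xi=\sum_Ac_A[A]$ of elements of $[\Q]^k$, define
\[
\|\xi\|_f=\lim\Big\|\sum_Ac_Af(\nb_A)\Big\|.
\]
Here $\nb=(n_t)$ is an increasing tuple indexed by the union of the sets $A$, and $\nb_A=\{n_t:t\in A\}$. This is a seminorm, and it depends only on the coefficients and on the relative order of the points involved.

Let $I_t=\{1+t,\dots,k+t\}$. Taking suprema over all $k$ and all $1$-Lipschitz $f:\HH_k\to X$, we put
\[
\iota(X)=\sup\big\|[I_0]-[I_{1/2}]\big\|_f,\qquad
\Delta_r(X)=\sup\Big\|\sum_\sigma(-1)^{|\sigma|}[A^\sigma]\Big\|_f ,
\]
where the second supremum is also over all $r$-cubes in $[\Q]^k$. We write $\delta_r(X)$ for the same supremum restricted to separated cubes. By the selection principle, $X$ has $\HIC$ if and only if $\iota(X)<\infty$.

We shall remove differences from a sum by the averaging argument of Brunel and Sucheston \cite{BS}. It rests on the following inequality, valid for any seminorm:
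\begin{equation}\label{e:average}
\|v\|\le\max_{0\le l<L}\|v+w_l-w_{l+1}\|+\frac1L\|w_0-w_L\|.
\end{equation}

\subsection{Embeddings}
For a map $\phi$ between subsets of Banach spaces, let
\[
\rho_\phi(t)=\inf_{\|x-y\|\ge t}\|\phi(x)-\phi(y)\|,\qquad \omega_\phi(t)=\sup_{\|x-y\|\le t}\|\phi(x)-\phi(y)\|.
\]
It is a \emph{coarse embedding} if $\omega_\phi$ is finite and $\rho_\phi(t)\to\infty$ as $t\to\infty$. It is a \emph{uniform embedding} if $\rho_\phi(t)>0$ for $t>0$ and $\omega_\phi(t)\to0$ as $t\to0$.

\section{Asymptotic properties of a space and of its bidual}

\begin{defin}
Consider the game with $k$ rounds in which, at round $i$, the first player chooses a closed finite codimensional subspace $X_i$ of $X$ and the second player chooses $x_i\in B_{X_i}$. We say that $X$ is \emph{$K$-asymptotic-$c_0$} if for every $k$ the first player can force $\|\sum_{i\le k}x_i\|\le K$. It is \emph{asymptotic-$c_0$} if this holds for some $K$.
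\end{defin}

Up to the value of the constant this is the notion of \cite{MMT}. It is the property $\mathsf A_\infty=\mathsf N_\infty$ of \cite{CFL}. It passes to subspaces, quotients and finite direct sums, and a space has it as soon as all its separable subspaces do \cite[Sections 4 and 5]{CFL}.

A basic sequence $(e_i)$ is an \emph{asymptotic model} of the array $(x^{(i)}_n)_{i,n}\subset S_X$ if, for all $k$ and all scalars, $\|\sum_{i\le k}a_ix^{(i)}_{n_i}\|\to\|\sum_{i\le k}a_ie_i\|$ as $n_1\to\infty$ with $n_1<\dots<n_k$. The array is weakly null if each sequence $(x^{(i)}_n)_n$ is. As in \cite{BLMS}, we rely on a theorem of Freeman, Odell, Sar\i\ and Zheng.

\begin{thm}[{\cite[Theorem 4.6]{FOSZ}}]\label{t:fosz}
Let $X$ be a separable space not containing $\ell_1$. If every asymptotic model of a normalized weakly null array in $X$ is equivalent to the basis of $c_0$, then $X$ is asymptotic-$c_0$.
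\end{thm}

We also use Helly's lemma: if $z\in X^{**}$, $\|z\|<b$ and $F\subset X^*$ is finite dimensional, then some $x\in X$ with $\|x\|<b$ agrees with $z$ on $F$.

The next lemma is the inductive step. Nothing is assumed in it about $R(X)$.

\begin{lem}\label{l:key}
Let $X$ be $K$-asymptotic-$c_0$ and let $g:\HH_k\to X$ be Lipschitz with $g_0=0$. Then
\[
\lim\|g\|\le2K\Big(\Lip(g)+4\max_{i\le k}\lim\|qg_i\|\Big).
\]
\end{lem}

\begin{proof}
Put $a=\Lip(g)$ and fix $b>\max_i\lim\|qg_i\|$, $c<\lim\|g\|$ and $\eta>0$. We choose $n_1<\dots<n_k$ and write $z_i=g_i(n_1,\dots,n_i)$. Each $n_i$ is taken in a member of $\cU$ which guarantees that $\|qz_i\|<b$ and, at the end, that $\|z_k\|>c$.

At the same time we play two games, one at the odd steps and one at the even steps. In both, the first player follows a winning strategy. Let $X_i$ be the subspace played at step $i$. It depends only on the vectors played at steps $i-2,i-4,\dots$, so both $X_i$ and $X_{i+1}$ are known when step $i$ begins.

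Put $x_0=z_0=0$. At step $i$, since $X_i^\perp$ is finite dimensional, we can choose $n_i$ so that the restriction of $z_i-z_{i-1}$ to $X_i^\perp$ has norm less than $\eta$. Then choose $x_i\in X$ such that
\[
\|z_i-x_i\|<2b,\qquad z_i-x_i\text{ vanishes on }X_i^\perp+X_{i+1}^\perp .
\]
For $i<k$, take $u\in X$ with $\|z_i-u\|<b$ and add to $u$ the vector given by Helly's lemma for $z_i-u$. For $i=k$, take $x_k=z_k$.

The vector $x_i-x_{i-1}$ has norm at most $a+4b$ by \eqref{e:partial}, and it agrees with $z_i-z_{i-1}$ on $X_i^\perp$. Hence it lies within $\eta$ of some $v_i\in X_i$. The second player plays $v_i/(a+4b+\eta)$. When both games are over,
\[
c<\|z_k\|=\Big\|\sum_{i\le k}(x_i-x_{i-1})\Big\|\le\Big\|\sum_{i\text{ odd}}v_i\Big\|+\Big\|\sum_{i\text{ even}}v_i\Big\|+k\eta\le2K(a+4b+\eta)+k\eta .\qedhere
\]
\end{proof}

In the other direction we need a form of the $r$-structures of \cite{DJL}. We give the proof because it matters that the bounds do not depend on $r$.

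\begin{lem}\label{l:djl}
If $R^r(X)\ne\{0\}$, there are $x(\ib)\in X$ and $x^*(\jb)\in X^*$ of norm less than $2$, indexed by $[\N]^r$, with the following property. Whenever $\max(i_p,j_p)<\min(i_{p+1},j_{p+1})$ for all $p<r$,
\[
x^*(\jb)\big(x(\ib)\big)=\begin{cases}1&\text{if }j_p\le i_p\text{ for all }p,\\0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
For $r=0$ take a unit vector and a norming functional. Let $r\ge1$ and apply the statement for $r-1$ to $R(X)$. Lift the resulting vectors to $z(\ib)\in X^{**}$ of norm less than $2$, and regard the functionals as elements $z^*(\jb)$ of $X^\perp\subset X^{***}$.

We apply Helly's lemma twice for each $n=1,2,\dots$. First, for $\jb<n$, choose $x^*(\jb,n)\in X^*$ of norm less than $2$ which agrees with $z^*(\jb)$ on all $z(\ib)$ with $\ib<n$ and on all $x(\ib,m)$ with $m<n$. Then, for $\ib<n$, choose $x(\ib,n)\in X$ of norm less than $2$ which agrees with $z(\ib)$ on all $x^*(\jb,m)$ with $m\le n$. If $\ib,\jb<\min(m,n)$, then $x^*(\jb,m)(x(\ib,n))$ equals $z^*(\jb)(z(\ib))$ for $m\le n$, and $0$ for $m>n$.
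\end{proof}

\section{Proof of Theorems A, B and C}\label{s:proofs}

We begin with the concentration estimates.

\begin{prop}\label{p:upper}
If $X\in\cA_r$, then $\iota(X)<\infty$ and $\Delta_r(X)<\infty$.
\end{prop}

\begin{proof}
We use induction on $r$. Let $X$ be $K$-asymptotic-$c_0$ and let $f:\HH_k\to X$ be $1$-Lipschitz. Each $qf_l$ is then a $1$-Lipschitz map into $R(X)$.

First let $g(\nb)=f(n_1,n_3,\dots,n_{2k-1})-f(n_2,n_4,\dots,n_{2k})$. Then $\Lip(g)\le1$ and $g_0=0$. Since $g_{2l}$ is the corresponding difference for $f_l$, we have $\lim\|qg_{2l}\|\le\iota(R(X))$. By \eqref{e:partial}, $\lim\|qg_{2l+1}\|\le\iota(R(X))+1$. Lemma \ref{l:key} gives
\[
\iota(X)\le2K\big(5+4\iota(R(X))\big),
\]
and the first assertion follows, as $\iota(\{0\})=0$.

Now let $(A^\sigma)$ be an $r$-cube. We may assume that its union is $\{1,\dots,N\}$. Put $g(\nb)=\sum_\sigma(-1)^{|\sigma|}f(\nb_{A^\sigma})$. Then $\Lip(g)\le2^r$ and, with $A^\sigma(i)=A^\sigma\cap[1,i]$,
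\[
g_i=\sum_\sigma(-1)^{|\sigma|}f_{|A^\sigma(i)|}(\nb_{A^\sigma(i)}).
\]
If $i<\min(A_r^0\cup A_r^1)$, then $A^\sigma(i)$ does not depend on $\sigma_r$, so $g_i=0$. In particular $g_0=0$. For $r=1$ we have $q=0$, and Lemma \ref{l:key} gives $\Delta_1(X)\le4K$.

Let $r\ge2$ and $i\ge\min(A_r^0\cup A_r^1)$. For each fixed $\sigma_r$, the sets $A^\sigma(i)$ form an $(r-1)$-cube, in which $A_r^{\sigma_r}\cap[1,i]$ is appended to both $A_{r-1}^0$ and $A_{r-1}^1$. Hence $\lim\|qg_i\|\le2\Delta_{r-1}(R(X))$, and Lemma \ref{l:key} yields
\[
\Delta_r(X)\le2K\big(2^r+8\Delta_{r-1}(R(X))\big)<\infty.\qedhere
\]
\end{proof}

We turn to the converse. Both kinds of concentration bound the degree of non-reflexivity.

\begin{lem}\label{l:depth}
If $r\ge1$ and $R^r(X)\ne\{0\}$, then $\iota(X)\ge r/8$ and $\delta_r(X)=\infty$.
\end{lem}

\begin{proof}
Take the vectors and functionals of Lemma \ref{l:djl} and fix $s$. Cut $\nb\in[\N]^{rs}$ into $r$ consecutive blocks of length $s$. Let $F(\nb)$ be the average of the $s^r$ vectors $x(\ib)$ with $i_p$ in the $p$-th block. Then $\Lip(F)\le4/s$.

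Let $m_1<n_1<\dots<m_{rs}<n_{rs}$, and let $j_p$ be the first element of the $p$-th block of $\nb$. Then $x^*(\jb)$ takes the value $1$ at $F(\nb)$ and the value $(1-1/s)^r$ at $F(\mb)$. Therefore $\iota(X)\ge\frac s8\big(1-(1-1/s)^r\big)$.

Next let $(A^\sigma)$ be a separated cube in $[\N]^{rs}$ and $j_p=\min A_p^1$. Then $x^*(\jb)(F(A^\sigma))=\sigma_1\cdots\sigma_r$. So the alternating sum of $F$ over the cube has norm at least $1/2$, and $\delta_r(X)\ge s/8$. Let $s\to\infty$ in both estimates.
\end{proof}

\begin{lem}\label{l:duals}
If $\iota(X)<\infty$, then all even duals of $X$ and all the spaces $R^j(X)$ are asymptotic-$c_0$.
\end{lem}

\begin{proof}
That $X$ itself is asymptotic-$c_0$ is Fovelle's theorem \cite{Fo}; we include a short proof. We may assume $X$ separable. The maps $\nb\mapsto\sum_ie_{n_i}$ show that $\iota(\ell_1)=\infty$, so $X$ does not contain $\ell_1$. Let $(e_i)$ be an asymptotic model of a normalized weakly null array $(x^{(i)}_n)$, and fix signs $a_1,\dots,a_k$. There is an infinite $\M$ such that
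\[
\Big\|\sum_{i\le k}a_i\big(x^{(i)}_{m_i}-x^{(i)}_{n_i}\big)\Big\|\le2\iota(X)+1\qquad(m_1<n_1<\dots<m_k<n_k\text{ in }\M).
\]
Choose a large $m_1\in\M$. By Mazur's theorem, some convex combination of the $x^{(1)}_n$ with $m_1<n\in\M$ has norm at most $1/k$. Choose $m_2\in\M$ beyond the indices used, and continue in this way. Averaging over $n_1,\dots,n_k$ gives $\|\sum_ia_ix^{(i)}_{m_i}\|\le2\iota(X)+2$. The same bound then holds for $\|\sum_ia_ie_i\|$. So $(e_i)$ is equivalent to the basis of $c_0$, and Theorem \ref{t:fosz} applies.

We now show that $\iota(X^{**})\le8\iota(X)$. Let $f:\HH_k\to X^{**}$ be $1$-Lipschitz. After a translation, $\|f\|\le k$. For each pair $\mb,\nb$ choose $x^*_{\mb,\nb}\in B_{X^*}$ at which $f(\mb)-f(\nb)$ attains at least half its norm. By the principle of local reflexivity, for each $N$ there is an operator $T_N$ from the span of $\{f(\nb):\nb<N\}$ into $X$, of norm at most $2$, which preserves the values of all $x^*_{\mb,\nb}$ with $\mb,\nb<N$. Define $\tilde f:\HH_{2k}\to X$ by
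\[
\tilde f(n_1,\dots,n_{2k})=\frac1k\sum_{l=k+1}^{2k}T_{n_l}f(n_1,\dots,n_k).
\]
Changing one of the first $k$ coordinates moves $\tilde f$ by at most $2$, and changing one of the others moves it by at most $4$. If $\mb,\nb\in[\N]^{2k}$ are interlaced, with first halves $\mb',\nb'$, then testing against $x^*_{\mb',\nb'}$ gives
\[
\|\tilde f(\mb)-\tilde f(\nb)\|\ge\tfrac12\|f(\mb')-f(\nb')\|.
\]
This proves the claim. It follows that every even dual of $X$ is asymptotic-$c_0$. Finally, $R^j(X)$ is a quotient of the $2j$-th dual of $X$, by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
A space in $\cA_r$ has $\HIC$ by Proposition \ref{p:upper}. Conversely, if $\iota(X)<\infty$, then Lemmas \ref{l:depth} and \ref{l:duals} show that $X\in\cA_r$ for every $r>8\iota(X)$.
\end{proof}

To recover the exact value of $r$ we use cubes.

\begin{lem}\label{l:linear}
If $\delta_r(X)<\infty$, then $X\in\cA_r$.
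\end{lem}

\begin{proof}
By Lemmas \ref{l:depth} and \ref{l:duals} it suffices to prove that $\iota(X)<\infty$. If $r=1$, comparing $I_0$ and $I_{1/2}$ with a third set lying after both gives $\iota(X)\le2\delta_1(X)$.

Let $r\ge2$ and let $f:\HH_k\to X$ be $1$-Lipschitz. Put
\[
\xi=\sum_\sigma(-1)^{|\sigma|}[I_{t(\sigma)}],\qquad t(\sigma)=k\sigma_r+\sum_{p<r}\sigma_p2^{p-r}.
\]
Select $\M$ so that $\|\sum_\sigma(-1)^{|\sigma|}f(\nb_{I_{t(\sigma)}})\|>\|\xi\|_f-1$ for all tuples $\nb$ from $\M$. Order $[\N]^r$ by comparing the last coordinate at which two elements differ, and let $\pi:[\N]^r\to\M$ be the increasing bijection. For $k$-element sets $B_1<\dots<B_r$, with $B_p=\{b_{p,1}<\dots<b_{p,k}\}$, define
\[
F(B_1\cup\dots\cup B_r)=f\big(\{\pi(b_{1,i},\dots,b_{r,i}):i\le k\}\big).
\]
This map is $1$-Lipschitz on $\HH_{rk}$. On a separated cube, the integers $\pi(b^{\sigma_1}_{1,i},\dots,b^{\sigma_r}_{r,i})$ are ordered lexicographically by $(\sigma_r,i,\sigma_{r-1},\dots,\sigma_1)$. This is also the order of the numbers $i+t(\sigma)$. Hence $\|\xi\|_f\le\delta_r(X)+1$.

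Pairing the terms which differ only in $\sigma_1$, write $\xi$ as a sum of differences $\pm([I_t]-[I_{t+2^{1-r}}])$. The seminorm does not change if one of them is replaced by $\pm([I_{t'}]-[I_{t''}])$ with $t\le t'<t''\le t+2^{1-r}$. So, by \eqref{e:average} with $L\to\infty$, deleting that difference does not increase the seminorm. After deleting all differences but one we find $\|[I_0]-[I_{1/2}]\|_f\le\|\xi\|_f$. Thus $\iota(X)\le\delta_r(X)+1$.
\end{proof}

The constant $\delta_r$ is defined by linear combinations, which a coarse embedding does not respect. The next proposition converts it into a statement about distances. The idea is to find an approximate common eigenvector, with eigenvalue $-1$, for $r$ commuting shifts.

\begin{prop}\label{p:test}
Let $X\notin\cA_r$ and $0<\eta<1$. There are $k$ and $f:\HH_k\to B_X$ with $\Lip(f)\le\eta$ such that, for every infinite $\M$, some $r$-cube $Q$ in $[\M]^k$ satisfies
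\[
\diam f(Q_{\rm even})\le\eta,\qquad\diam f(Q_{\rm odd})\le\eta,\qquad\diam f(Q)\ge1 .
\]
\end{prop}

\begin{proof}
Fix an integer $M$ with $16r/M\le\eta/8$. By Lemma \ref{l:linear} we have $\delta_r(X)=\infty$. So there are $s$ and a $1$-Lipschitz $F:\HH_{rs}\to X$ for which the alternating sum over a separated cube has seminorm at least $(2M^2)^r/\eta$.

For $p\le r$ choose $s$-element sets $B_{p,1}<B_{p,2}<\cdots$ in $\Q\cap(p,p+1)$. Define a seminorm on $c_{00}^{\otimes r}$ by
\[
N\Big(\sum_{\bar a}c(\bar a)\,e_{a_1}\otimes\dots\otimes e_{a_r}\Big)=\Big\|\sum_{\bar a}c(\bar a)\,[B_{1,a_1}\cup\dots\cup B_{r,a_r}]\Big\|_F .
\]
It is invariant under increasing changes of the indices in each factor. With $d_j=e_{2j-1}-e_{2j}$, we have $N(d_1^{\otimes r})\ge(2M^2)^r/\eta$.

Fix vectors in all factors but one, and let $|\cdot|$ be the resulting seminorm on the remaining factor. By the invariance and \eqref{e:average}, deleting terms from $\sum_j\alpha_jd_j$ does not increase $|\cdot|$. By convexity, multiplying the $\alpha_j$ by numbers in $[-1,1]$ at most doubles it. Put
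\[
\theta_j=(M-|j-M|)^+,\qquad u=\sum_{j\ge1}(-1)^j\theta_jd_j,\qquad Se_a=e_{a+2}.
\]
Then $u+Su=\sum_{j=1}^{2M}\pm d_j$, while at least $M$ of the $\theta_j$ are at least $M/2$. Hence
\begin{equation}\label{e:eigen}
|u+Su|\le4\Big|\sum_{j\le M}d_j\Big|\le\frac{16}M|u|,\qquad\text{and}\qquad|d_1|\le|u|.
\end{equation}
Let $w=u^{\otimes r}$ and $w^\sigma=S^{\sigma_1}u\otimes\dots\otimes S^{\sigma_r}u$. All the $w^\sigma$ have seminorm $N(w)$. Applying \eqref{e:eigen} in one factor after another, we obtain
\begin{equation}\label{e:parity}
N\big(w^\sigma-(-1)^{|\sigma|}w\big)\le\frac\eta8N(w),\qquad N(w)\ge\frac{(2M^2)^r}\eta .
\end{equation}

Let $k=4Mrs$. Cut $\nb\in[\N]^k$ into $r$ consecutive groups, each made of $4M$ consecutive blocks $\nb_{p,1},\dots,\nb_{p,4M}$ of length $s$. Put
\[
f(\nb)=\frac2{3N(w)}\sum_{\bar a}w(\bar a)\,F(\nb_{1,a_1}\cup\dots\cup\nb_{r,a_r}).
\]
Since $\sum_{\bar a}|w(\bar a)|=(2M^2)^r$, we have $\Lip(f)\le\eta$. Also $\lim\|f\|=2/3$. Consider the cube given by
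\[
A_p^0=B_{p,1}\cup\dots\cup B_{p,4M},\qquad A_p^1=B_{p,3}\cup\dots\cup B_{p,4M+2}.
\]
For this cube, $\|[A^\sigma]-[A^{\sigma'}]\|_f=2N(w^\sigma-w^{\sigma'})/(3N(w))$. By \eqref{e:parity}, this is less than $\eta$ if $\sigma$ and $\sigma'$ have the same parity, and greater than $1$ otherwise. By the selection principle we can restrict $f$ to an infinite set on which $\|f\|<1$ and on which these inequalities hold for every cube of the same order type as $(A^\sigma)$. This restriction is the required map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $X\in\cA_r$ and let $f:\HH_k\to X$ be Lipschitz. There are finitely many order types of $r$-cubes in $[\N]^k$. By Proposition \ref{p:upper} and the selection principle, there is an infinite $\M$ such that
\[
\Big\|\sum_\sigma(-1)^{|\sigma|}f(A^\sigma)\Big\|\le(\Delta_r(X)+1)\Lip(f)
\]
for every $r$-cube $Q=(A^\sigma)$ in $[\M]^k$. The left side is $2^{r-1}$ times the distance between the averages of $f$ over $Q_{\rm even}$ and over $Q_{\rm odd}$. This gives \eqref{e:cube}.

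Conversely, if $X\notin\cA_r$, then \eqref{e:cube} fails for the map of Proposition \ref{p:test} as soon as $3C\eta<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $C$ be the constant of Theorem \ref{B} for $Y$. Suppose that $X\notin\cA_r$, and let $f$ be given by Proposition \ref{p:test}. If $\phi:X\to Y$ is a coarse embedding, then $\phi\circ(f/\eta)$ is $\omega_\phi(1)$-Lipschitz, and \eqref{e:cube} yields $\rho_\phi(1/\eta)\le3C\omega_\phi(1)$. If $\phi:B_X\to Y$ is a uniform embedding, the same argument for $\phi\circ f$ yields $\rho_\phi(1)\le3C\omega_\phi(\eta)$. Either inequality is false for small $\eta$.
\end{proof}

\section{Non-quasi-reflexive asymptotic-$c_0$ spaces}\label{s:ex}

In this section we prove Theorem \ref{D}. We first associate with every separable space $E$ an asymptotic-$c_0$ space $L(E)$ with $R(L(E))\cong E$. Then we show that suitable maps into $E$ give maps into $L(\R\oplus_\infty E)$, with a loss that does not depend on $E$.

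\subsection{Spaces of James type}
We say that a finite dimensional decomposition (FDD) satisfies a \emph{$c_0$-estimate} with constant $K$ if $\|\sum_{l\le k}x_l\|\le K\max_l\|x_l\|$ for all $k$ and all successive blocks $x_1,\dots,x_k$ supported in $[k,\infty)$. Such an FDD is shrinking, and the space is asymptotic-$c_0$. Tsirelson's space $T^*$ is reflexive, and its normalized $1$-unconditional basis $(t_n)$ satisfies a $c_0$-estimate with constant $2$ (see \cite{CS}).

A hereditary family of finite subsets of $\N$ is \emph{compact} if no infinite set has all its finite initial segments in the family. A set $\{b_1<\dots<b_l\}$ is a \emph{spread} of $\{a_1<\dots<a_l\}$ if $a_i\le b_i$ for all $i$.

\begin{lem}\label{l:U}
Let $(\cF_k)_{k\ge1}$ be compact hereditary families. There is a reflexive space $U$ with a normalized $1$-unconditional basis $(u_n)$ which satisfies a $c_0$-estimate with constant $2$, and such that $\|\sum_{n\in B}u_n\|\le2$ whenever $\min B\ge k$ and $B$ is a spread of a member of $\cF_k$.
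\end{lem}

\begin{proof}
Let $\mathcal M$ consist of all these sets $B$, together with the sets satisfying $|B|\le\min B$. It is hereditary and closed under spreads. It is also compact. Indeed, if all initial segments of an infinite set belonged to $\mathcal M$, a single $k$ would serve for all of them, and a diagonal argument would produce an infinite set with all initial segments in $\cF_k$. The Tsirelson space $T[\mathcal M,\frac12]$ is defined by
\[
\|x\|=\max\Big\{\|x\|_\infty,\ \tfrac12\sup\sum_i\|E_ix\|\Big\},
\]
where the supremum is over $E_1<\dots<E_l$ with $\{\min E_i:i\le l\}\in\mathcal M$. For families like $\mathcal M$ it is reflexive \cite{AD}. Let $U$ be its dual.
\end{proof}

Given such a space $U$ and a sequence $\gamma=(\gamma_n)_{n\ge1}$ in a normed space, put $\gamma_0=0$ and
\[
V(\gamma)=\sup\Big\{\Big\|\sum_{i\le l}\|\gamma_{b_i}-\gamma_{a_i}\|\,u_{b_i}\Big\|:\ 0\le a_1<b_1\le a_2<\dots\le a_l<b_l\Big\}.
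\]
Note that $\sup_n\|\gamma_n\|\le V(\gamma)$. Let $V_N(\gamma)$ be the same supremum with $a_1\ge N$. Then
\begin{equation}\label{e:tail}
V(\gamma)<\infty\quad\Longrightarrow\quad V_N(\gamma)\to0 .
\end{equation}
Otherwise, concatenating systems of pairs would give a divergent series in $U$ with bounded partial sums, whereas $(u_n)$ is boundedly complete.

Let $E$ be a separable Banach space and let $E_1\subset E_2\subset\cdots$ be finite dimensional subspaces with dense union. We define $L(E)$ to be the space of all sequences with $\gamma_n\in E_n$, $\gamma_n\to0$ and $V(\gamma)<\infty$, normed by $V$. This combines Bellenot's $J$-sum \cite{Be} with the spaces of \cite{BHO}. A related construction, due to Schlumprecht, is given in \cite{Fo}.

\begin{prop}\label{p:L}
The space $L(E)$ is separable and asymptotic-$c_0$, and $R(L(E))$ is isomorphic to $E$.
\end{prop}

\begin{proof}
Let $\gamma^{[N]}=(\gamma_1,\dots,\gamma_N,0,\dots)$. In any system, at most one pair has $a_i\le N<b_i$. Hence
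\[
V(\gamma)\le\sup_NV(\gamma^{[N]})\le2V(\gamma),\qquad V(\gamma-\gamma^{[N]})\le V_N(\gamma)+\sup_{n>N}\|\gamma_n\|.
\]
By \eqref{e:tail}, the coordinates form an FDD of $L(E)$.

Let $\gamma^1,\dots,\gamma^k$ be successive blocks of norm at most $1$ supported in $[k,\infty)$. Split $[k,\infty)$ into intervals $J_1<\dots<J_k$ containing their supports, and consider a system of pairs for $\sum_l\gamma^l$. Pairs with $b_i<k$ contribute nothing. Pairs with both ends in $J_l$ contribute a vector of $B_U$ supported in $J_l$, and the sum of these $k$ vectors has norm at most $2$. There are at most $k$ other pairs, one for each $J_l$, and their coefficients are at most $2$. So the FDD satisfies a $c_0$-estimate with constant $6$.

In particular the FDD is shrinking. Therefore $L(E)^{**}$ is identified with the space of all sequences with $\gamma_n\in E_n$ and $V(\gamma)<\infty$. These converge in $E$ by \eqref{e:tail}. The operator $\gamma\mapsto\lim_n\gamma_n$ has kernel $L(E)$. It is onto $E$, because every element of $E$ is the limit of such a sequence with $\sum_n\|\gamma_n-\gamma_{n-1}\|<\infty$.
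\end{proof}

\subsection{Separating maps}
Let $Z$ be a Banach space with a boundedly complete $1$-unconditional basis, with basis projections $P_n$, and let $\nu\le\|\cdot\|$ be a seminorm on $Z$. For $D\ge1$ and $0<\vp\le1/2$, we call a map $g:Z\to E$ \emph{$(D,\vp)$-separating} if, for all $x,y\in Z$,
\begin{gather*}
\|g(x)\|\le D,\qquad\|g(x)-g(y)\|\le D(\|x-y\|+\vp),\\
\nu(x-y)\ge D\quad\Longrightarrow\quad\|g(x)-g(y)\|\ge1 .
\end{gather*}

\begin{lem}\label{l:push}
The space $U$ can be chosen, depending only on $Z$, so that the following holds. Let $\vp=1/k\le1/(100D^2)$ with $k\in\N$, and let $E$ be separable. If there is a $(D,\vp)$-separating map from $Z$ into $E$, then there is a $(1000D^2,\vp)$-separating map from $Z$ into $L(\R\oplus_\infty E)$, for any choice of the finite dimensional subspaces $F_m$ of $\R\oplus_\infty E$.
\end{lem}

\begin{proof}
For $x\in Z$ put
\[
\theta_n(x)=\|x-P_nx\|+(\|x\|+1-n)^+,\qquad\lambda_n(x)=\min\{(1-\theta_n(x))^+,\ \theta_{n-1}(x)\}.
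\]
Both are $2$-Lipschitz in $x$, and $\theta_n(x)$ decreases to $0$ from $\theta_0(x)\ge1$. So $(\lambda_n(x))_{n\ge1}$ is a null sequence in $[0,1]$ of total variation at most $2$.

Define $J_k(x)=\{n_1<n_2<\cdots\}$ as follows. Let $n_1$ be the first $n$ with $\theta_n(x)<1$. Let $n_{i+1}$ be the first $n>n_i$, if there is one, with
\[
\|P_nx-P_{n_i}x\|>1/k\quad\text{or}\quad|\lambda_n(x)-\lambda_{n_i}(x)|>1/k .
\]
The second alternative occurs fewer than $2k$ times. Let $\cF_k$ be the family of finite subsets of the sets $J_k(x)$, $x\in Z$. We claim that it is compact. Suppose that $a_1<a_2<\cdots$ and that $\{a_1,\dots,a_l\}\subset J_k(x^l)$ for every $l$. Then $\|x^l-P_{a_1}x^l\|\le1$, and $\|(P_{a_{i+2k}}-P_{a_i})x^l\|\ge1/k$ for $i+2k\le l$. A coordinatewise cluster point of $(x^l-P_{a_1}x^l)$ contradicts bounded completeness. In particular, each $J_k(x)$ is finite. We let $U$ be given by Lemma \ref{l:U} for these families.

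Now let $g:Z\to E$ be $(D,\vp)$-separating and put $h_n(x)=\lambda_n(x)\,(1,g(P_nx))$. Then
\[
\|h_n(x)\|\le D,\qquad\|h_n(x)-h_n(y)\|\le3D(\|x-y\|+\vp).
\]
Suppose that $\nu(x-y)\ge D+1$. Let $n$ be least with $\theta_n(x),\theta_n(y)\le1/2$, and assume by symmetry that $\theta_{n-1}(x)>1/2$. Then $\lambda_n(x)\ge1/2$ and $\nu(P_nx-P_ny)\ge D$. Hence
\begin{equation}\label{e:lower}
\tfrac12\le\lambda_n(x)\|g(P_nx)-g(P_ny)\|\le(1+D)\|h_n(x)-h_n(y)\|.
\end{equation}

It remains to replace $(h_n(x))_n$ by a step sequence. If $h_n(x)\ne0$, then $\|x\|<n$, so $P_nx$ lies in a compact set depending only on $n$. Consequently there are integers $k\le\tau(1)<\tau(2)<\cdots$ such that every $h_n(x)$ is within $3D\vp$ of $F_{\tau(n)}$. For $n_i\in J_k(x)$, choose $v_i\in F_{\tau(n_i)}$ within $3D\vp$ of $h_{n_i}(x)$. For the last $i$ we have $\lambda_{n_i}(x)\le\vp$, and we take $v_i=0$.

Let $f(x)\in L(\R\oplus_\infty E)$ be the sequence which is $0$ before $\tau(n_1)$, takes the value $v_i$ at $\tau(n_i)$, and changes nowhere else. By the definition of $J_k(x)$,
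\[
\|f(x)_m-h_n(x)\|\le6D\vp\qquad\text{for }\tau(n)\le m<\tau(n+1).
\]
Let $\gamma$ be $f(x)$ or $f(x)-f(y)$. If $\gamma_{b_i}\ne\gamma_{a_i}$, then $(a_i,b_i]$ meets $\tau(J_k(x))\cup\tau(J_k(y))$. In any system, the corresponding $b_i$ therefore form a union of two spreads of members of $\cF_k$, contained in $[k,\infty)$. It follows that $V(\gamma)\le8\sup_m\|\gamma_m\|$. Thus
\[
\|f(x)\|\le16D,\qquad\|f(x)-f(y)\|\le120D(\|x-y\|+\vp).
\]
If $\nu(x-y)\ge D+1$, then \eqref{e:lower} gives $\|f(x)-f(y)\|\ge1/(4D)-12D\vp\ge1/(8D)$. The map $8Df$ is as required.
\end{proof}

To add up maps acting at different scales, we distribute them alternately between two copies of the target, as Rosendal does in \cite{Ro}.

\begin{lem}\label{l:sum}
Suppose that there are $(D,\vp)$-separating maps from $Z$ into $Y$ with $D\vp$ arbitrarily small. Then there is $h:Z\to Y\oplus_\infty Y$ with $\omega_h$ finite, such that $\|h(x)-h(y)\|\to\infty$ as $\|x-y\|\to\infty$ along the pairs with $\nu(x-y)=\|x-y\|$.
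\end{lem}

\begin{proof}
Put $s_1=1$. Given $s_i$ and bounded maps $h_1,\dots,h_{i-1}$, let $a=i+\sum_{l<i}\diam h_l(Z)$. Choose a $(D,\vp)$-separating map $g$ with $2aD\vp\le2^{-i}$, and put
\[
h_i(x)=a\big(g(\vp x/s_i)-g(0)\big),\qquad s_{i+1}=Ds_i/\vp .
\]
Then $\|h_i(x)-h_i(y)\|$ is at most $2^{-i}$ if $\|x-y\|\le s_i$, and at least $a$ if $\nu(x-y)\ge s_{i+1}$. So $h=(\sum_{i\text{ odd}}h_i,\sum_{i\text{ even}}h_i)$ is well defined and $\omega_h$ is finite. If $s_{i+1}\le\nu(x-y)=\|x-y\|\le s_{i+2}$, the component containing $h_i$ shows that $\|h(x)-h(y)\|\ge i-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}\,(a) and (b)]
For (a), let $X_1=T^*$ and $X_{r+1}=L(X_r)$. By Proposition \ref{p:L}, $X_{r+1}\in\cA_{r+1}\setminus\cA_r$, and $R(X_2)\cong T^*$ is infinite dimensional.

For (b), take $Z=\ell_2$ and $\nu=\|\cdot\|$. The Gaussian kernel gives a map $g:\ell_2\to S_{\ell_2}$ with $\|g(x)-g(y)\|^2=2-2e^{-\|x-y\|^2}$. It is $(2,\vp)$-separating for every $\vp$. Let $Y_0=\ell_2$ and $Y_{i+1}=L(\R\oplus_\infty Y_i)$, with $U$ as in Lemma \ref{l:push}. Applying that lemma $j$ times, we get $(D,\vp)$-separating maps into $Y_j$ with $D$ fixed and $\vp$ arbitrarily small. By Lemma \ref{l:sum}, $\ell_2$ coarsely embeds into $Y=Y_j\oplus Y_j$. By Proposition \ref{p:L}, $R^i(Y)$ is asymptotic-$c_0$ for $i<j$, and $R^j(Y)\cong\ell_2$.
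\end{proof}

\subsection{Infinite degree of non-reflexivity}
For part (c) we need a space which is not asymptotic-$c_0$ but has separating maps into members of $\cA_1$.

Partition $\N$ into sets $N_j$, $j\ge1$, and partition each $N_j$ into $j$ infinite sets, called its \emph{rows}. Write $j(n)=j$ for $n\in N_j$. A \emph{transversal} is a finite set which meets each $N_j$ at most once. For a scalar sequence $z$ put
\[
s_n(z)=\sum_{A\text{ row of }N_{j(n)}}\ \max_{m\in A,\ m\le n}|z_m|,\qquad
\nu(z)=\sup_{S\text{ transversal}}\Big\|\sum_{n\in S}s_n(z)\,t_n\Big\|_{T^*},
\]
where empty maxima are $0$. Let $Z$ be the completion of $c_{00}$ under $\|z\|=\max\{\nu(z),\|z\|_{T^*}\}$. Its unit vectors form a normalized $1$-unconditional basis.

On vectors supported in $N_j$ the norm is equivalent to that of $T^*$, so the unit vectors of each row are weakly null. A sum of $j$ unit vectors from different rows of $N_j$ has norm at least $j$. Hence $Z$ is not asymptotic-$c_0$.

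The basis is boundedly complete. Indeed, let $\sup_N\|P_Nz\|<\infty$, so that $z\in T^*$ and $\nu(z)<\infty$. Let $z^{>J}$ be the restriction of $z$ to $\bigcup_{j>J}N_j$. Concatenating transversals as in \eqref{e:tail}, we see that $\nu(z^{>J})\to0$. It remains to note that $\nu(z-P_Nz)\le\nu(z^{>J})+J^2\sup_{m>N}|z_m|$.

In the next proof the coordinates of the map are bump functions, as in Aharoni's embedding. The target is made reflexive by a variation norm of the kind used in \cite{OSZ}.

\begin{lem}\label{l:base}
For every $0<\vp\le1/32$ there is a $(100,\vp)$-separating map from $Z$ into some separable space $E\in\cA_1$.
\end{lem}

\begin{proof}
\emph{Step 1: the map.}
Let $\Omega_j$ be the finite set of non-zero vectors $w=(w_A)$, indexed by the rows of $N_j$, with entries in $4^{-j}\mathbb Z\cap[0,1]$. Write $|w|=\sum_Aw_A$. We use coordinates of two kinds:
\begin{itemize}
\item the integers $d\ge1$, where $d$ has \emph{level} $d$;
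\item the quadruples $(d,w,m,c)$, of level $\max(d,m)$, where $d\ge1$, $m$ lies in a row $A$ of some $N_j$, $w\in\Omega_j$, $w_A>0$, and $c$ is an integer with $0<|c|\le4^{j+2}d$.
\end{itemize}
Each level is finite. Let $\Pi_n$ be the restriction to the levels at most $n$.

Put $\psi(t)=(1-|t|)^+$ and $\chi_d(z)=\min\{1,(3-|\,\|z\|-d\,|)^+\}$. Define $g^0(z)$ by
\[
g^0(z)_d=\chi_d(z),\qquad g^0(z)_{d,w,m,c}=\chi_d(z)\,\psi(2z_m/w_A-c).
\]
All coordinates lie in $[0,1]$. Since $c\ne0$, we also have
\begin{equation}\label{e:small}
g^0(z)_{d,w,m,c}\le2|z_m|/w_A .
\end{equation}
Let $g(z)$ be obtained from $g^0(z)$ by setting to $0$ the coordinates $(d,w,m,c)$ with $s_m(z)<\vp|w|$.

\smallskip
\emph{Step 2: two norms.}
A \emph{test} consists of an integer $d\ge1$, a transversal $S$, and, for $n\in S$, vectors $w^n\in\Omega_{j(n)}$ and numbers $\beta_n\ge0$ such that
\[
\|(\beta_n)_{n\in S}\|_T\le1,\qquad\sum_{n\in S}\beta_n|w^n|\le1 .
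\]
Here $T$ is the dual of $T^*$. Given a test and a vector $y$, let $y(n,A)$ be the maximum of $|y_{d,w^n,m,c}|$ over all $c$ and all $m\le n$ in the row $A$ of $N_{j(n)}$. Taking suprema over all tests, put
\begin{align*}
\|y\|_{\rm av}&=\max\Big\{\sup_d|y_d|,\ \sup\sum_{n\in S}\beta_n\sum_Aw^n_A\,y(n,A)\Big\},\\
\|y\|_{\max}&=\max\Big\{\sup_d|y_d|,\ \sup\sum_{n\in S}\beta_n|w^n|\max_Ay(n,A)\Big\}.
\end{align*}
These are $1$-unconditional norms, and $\|y\|_{\rm av}\le\|y\|_{\max}\le\|y\|_\infty$.

We claim that the levels satisfy a $c_0$-estimate for $\|\cdot\|_{\max}$. By the theorem of Casazza and Odell (see \cite[Chapter V]{CS}), there is a constant $\kappa$ such that $\sum_{l\le k}\|v_l\|_T\le\kappa\|\sum_{l\le k}v_l\|_T$ for all $k$ and all disjointly supported $v_1,\dots,v_k$ with supports in $[k,\infty)$. Let $y^1,\dots,y^k$ be successive blocks of norm at most $1$ at levels $\ge k$, and apply a test to their sum. The terms with $n<k$ see only level $d$, hence only one block, and contribute at most $1$. Split the other $n\in S$ into sets $S_1,\dots,S_k$, according to a block in which the maximum is attained. By homogeneity, $S_l$ contributes at most $\|(\beta_n)_{n\in S_l}\|_T+\sum_{n\in S_l}\beta_n|w^n|$. So the claim holds with constant $K=\kappa+2$.

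\smallskip
\emph{Step 3: estimates in $\|\cdot\|_{\rm av}$.}
We show that
\begin{gather}
\|g(x)-g^0(x)\|_{\rm av}\le2\vp,\qquad\|g^0(x)-g^0(x')\|_{\rm av}\le3\|x-x'\|,\label{e:av1}\\
\nu(x-x')>1\quad\Longrightarrow\quad\|g^0(x)-g^0(x')\|_{\rm av}\ge1/4.\label{e:av2}
\end{gather}
Fix a test and $n\in S$. Let $m_0$ be the largest $m\le n$ in $N_{j(n)}$ with $s_m(x)<\vp|w^n|$, if there is one. For $y=g^0(x)-g(x)$, inequality \eqref{e:small} gives $\sum_Aw_A^ny(n,A)\le2s_{m_0}(x)\le2\vp|w^n|$, and the sum is $0$ if $m_0$ does not exist. For $y=g^0(x)-g^0(x')$ the same sum is at most $|w^n|\,\|x-x'\|+2s_n(x-x')$. Multiplying by $\beta_n$ and adding gives \eqref{e:av1}.

Suppose that $\nu(x-x')>1$. If $\|x\|$ and $\|x'\|$ differ by more than $3$, then $|\chi_d(x)-\chi_d(x')|=1$ for some $d$. Otherwise choose $d$ with $\chi_d(x)=\chi_d(x')=1$, and a transversal $S$ with $a=\|\sum_{n\in S}s_n(x-x')t_n\|\ge1$. Let $w^n_A$ be $a^{-1}\max_{m\in A,m\le n}|x_m-x'_m|$, rounded down to a multiple of $4^{-j(n)}$, and discard the $n$ with $w^n=0$. Since $\sum_jj4^{-j}<1/2$, the norm of $\sum_{n\in S}|w^n|t_n$ lies in $[1/2,1]$. A non-negative norming functional $(\beta_n)$ for this vector completes a test.

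If $w^n_A>0$, there is $m\le n$ in $A$ for which $2x_m/w^n_A$ and $2x'_m/w^n_A$ differ by at least $2$. One of these two numbers has modulus at least $1$. Taking for $c$ an integer nearest to it, we see that $y=g^0(x)-g^0(x')$ satisfies $y(n,A)\ge1/2$. This proves \eqref{e:av2}.

\smallskip
\emph{Step 4: compactness.}
Let $\mathcal G_k$ be the family of sets $\{b_1<\dots<b_l\}$ for which some $z\in Z$ satisfies $\|(\Pi_{b_i}-\Pi_{b_{i-1}})g(z)\|_{\max}\ge2^{-k}$ for all $i\le l$, where $b_0=0$. It is hereditary. We claim that it is compact.

Suppose that all initial segments of $\{b_1<b_2<\cdots\}$ belong to $\mathcal G_k$, with witnesses $z^l$. Since $\Pi_{b_1}g(z^l)\ne0$, we have $\|z^l\|\le b_1+3$, and so $\chi_d(z^l)=0$ for $d\ge b_1+6$. After passing to a subsequence, $(z^l)$ converges coordinatewise to some $z\in Z$.

Fix $J$, and $i$ with $b_{i-1}\ge b_1+6$. The non-zero coordinates of $(\Pi_{b_i}-\Pi_{b_{i-1}})g(z^l)$ are quadruples with $b_{i-1}<m\le b_i$. Apply a test to this vector. By \eqref{e:small}, the terms with $j(n)\le J$ contribute at most $2\cdot4^J\max_{b_{i-1}<m\le b_i}|z^l_m|$. By the definition of $g$, every non-zero term satisfies $\vp|w^n|\le s_n(P_{b_i}z^l)$. So the terms with $j(n)>J$ contribute at most $\vp^{-1}\|(P_{b_i}z^l)^{>J}\|$. Letting $l\to\infty$, we obtain
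\[
2^{-k}\le2\cdot4^J\sup_{m>b_{i-1}}|z_m|+\vp^{-1}\|z^{>J}\|.
\]
This is false if first $J$ and then $i$ are chosen large, which proves the claim.

\smallskip
\emph{Step 5: the space $E$.}
Apply Lemma \ref{l:U} to $(\mathcal G_k)$. With the resulting space, put $\|y\|'=V((\Pi_ny)_n)$, the increments being measured in $\|\cdot\|_{\max}$. Let $E$ be the completion of the finitely supported vectors under $\|\cdot\|'$. We have $\|\cdot\|_{\max}\le\|\cdot\|'$, and the levels form a $1$-unconditional FDD of $E$. It is boundedly complete by \eqref{e:tail}, since $\|(\Pi_M-\Pi_N)y\|'\le V_N((\Pi_ny)_n)$ for $M>N$. Splitting a system of pairs as in Proposition \ref{p:L} shows that it satisfies a $c_0$-estimate with constant $2+2K$, because the at most $k$ exceptional pairs now have coefficients at most $K$. So $E$ is reflexive and asymptotic-$c_0$.

Consider a system of pairs for $y=g(z)$. Its coefficients are at most $1$. The $b_i$ whose coefficients lie in $(2^{-k},2^{1-k}]$ form a member of $\mathcal G_k$, so the sum of the corresponding $u_{b_i}$ has norm at most $(k-1)+2$. Therefore $g(z)\in E$ and
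\[
\|g(z)\|'\le\sum_{k\ge1}2^{1-k}(k+1)=6 .
\]
Finally, give $E$ the equivalent norm $\max\{\|y\|_{\rm av},\vp\|y\|'\}$. By \eqref{e:av1} and \eqref{e:av2}, we have $\|g(x)\|\le1$ and $\|g(x)-g(x')\|\le12(\|x-x'\|+\vp)$, while $\|g(x)-g(x')\|\ge1/4-4\vp\ge1/8$ if $\nu(x-x')>1$. The map $8g$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}\,(c)]
Let $Z$ be the space just constructed, and let $U$ be given by Lemma \ref{l:push}. Put $D_0=100$, $D_{j+1}=1000D_j^2$ and $\vp_j=1/(100D_j^2)$. Let $E^j$ be the space of Lemma \ref{l:base} for $\vp_j$, and let $(E^j_n)_n$ be increasing finite dimensional subspaces with dense union.

We define finite dimensional spaces $Y_{j,n}$ by induction on $n$, for all $j\ge0$ at once. Put $Y_{j,0}=\{0\}$ and $Y_{j,n}=E^j_n\oplus_\infty L_{j,n}$. Here $L_{j,n}$ is the space of sequences $(\gamma_1,\dots,\gamma_n,0,\dots)$ with $\gamma_m\in\R\oplus_\infty Y_{j+1,m-1}$, normed by $V$. The inclusions $Y_{j,n}\subset Y_{j,n+1}$ are isometric, and the completions $Y_j$ of their unions satisfy
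\[
Y_j=E^j\oplus_\infty L(\R\oplus_\infty Y_{j+1}).
\]
By Proposition \ref{p:L}, each $Y_j$ is asymptotic-$c_0$ and $R(Y_j)\cong\R\oplus Y_{j+1}$. Hence, for $Y=Y_0\oplus Y_0\oplus T^*$, all the spaces $R^j(Y)$ are asymptotic-$c_0$.

There is a $(D_0,\vp_j)$-separating map from $Z$ into $E^j\subset Y_j$. After $j$ applications of Lemma \ref{l:push} we obtain a $(D_j,\vp_j)$-separating map into $Y_0$. Since $D_j\vp_j\to0$, Lemma \ref{l:sum} provides a map $h:Z\to Y_0\oplus Y_0$. For any $x,y\in Z$, the distance $\|x-y\|$ equals $\nu(x-y)$ or $\|x-y\|_{T^*}$. So $x\mapsto(h(x),x)$ is a coarse embedding of $Z$ into $Y$.
\end{proof}

\begin{rem}
By Theorem \ref{C}, interlaced concentration holds in $\bigcup_r\cA_r$ and nowhere else. By Theorem \ref{D}, the classes obtained by dropping one of the defining conditions are not coarsely rigid. We have not determined whether $\bigcup_r\cA_r$ is the largest coarsely rigid class of asymptotic-$c_0$ spaces.
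\end{rem}

\end{document}
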